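\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The sparsest Ramsey complete sequences]{The asymptotic growth of the sparsest Ramsey complete sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burr and Erd\H{o}s asked how sparse a set of positive integers can be if, under every two-colouring, all large integers are sums of distinct elements of one colour. Conlon, Fox, and Pham found the order of magnitude. We find the asymptotic answer: the optimal counting function is $(c_2+o(1))\log^2n$, where $c_2=0.513\ldots$ is given by an explicit integral. We also show that the optimal constant for $r$ colours is $3r/\pi^2-O(\log r)$, and that the same growth can be achieved within the squares, or within the values of any complete integer-valued polynomial.
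\end{abstract}

\maketitle

\section{Introduction}

Burr and Erd\H{o}s \cite{BE85} initiated the study of sets of positive integers whose subset sums
\[ \Sigma(A):=\Big\{\sum_{a\in S}a \,:\, S\subseteq A\text{ finite}\Big\} \]
cover all large integers in a way that survives partitioning.

\begin{definition}
A set $A\subseteq\mathbb{N}$ is \emph{$r$-Ramsey complete} if, for every colouring $A=A_1\cup\cdots\cup A_r$, the set $\Sigma(A_1)\cup\cdots\cup\Sigma(A_r)$ of \emph{monochromatic sums} contains all sufficiently large integers. It is \emph{entirely $r$-Ramsey complete} if this union always contains all positive integers.
\end{definition}

Write $A(n):=|A\cap[1,n]|$; all logarithms below are natural. The problem raised in \cite{BE85} can be phrased as follows.
\begin{quote}
\emph{How slowly can $A(n)$ grow if $A$ is $2$-Ramsey complete? What happens for more colours?}
\end{quote}
Burr and Erd\H{o}s constructed a $2$-Ramsey complete set with $A(n)=O(\log^3n)$ and showed that, for some $c>0$, no such set has $A(n)\le c\log^2n$ for all large $n$. Erd\H{o}s \cite{Er95} offered prizes for narrowing this gap and for any non-trivial result with $r\ge3$; see also Problems \#54 and \#55 in \cite{EP}. Both prize problems were solved by Conlon, Fox, and Pham \cite[Theorem 1.1]{CFP}, who proved that the correct order of magnitude is $r\log^2n$. Their bounds differ by an unspecified constant factor, so the asymptotic answer to the question remained unknown. We determine it for two colours.

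Let $\varphi=(1+\sqrt5)/2$ be the golden ratio and put
\begin{equation}\label{eq:kappa}
\kappa:=\log\varphi+\int_{\log\varphi}^{\infty}\log(1+e^{-y})\,\frac{dy}{y}=0.974\ldots.
\end{equation}

\begin{theorem}\label{thm1}
\begin{enumerate}[(a)]
\item\label{1a} Every $2$-Ramsey complete set $A$ satisfies
\[ A(n)\ge\frac{\log^2n}{2\kappa}-O_A(\log n\log\log n)\quad\text{as }n\to\infty. \]
\item\label{1b} There is an entirely $2$-Ramsey complete set $A$ with
\[ A(n)=\Big(\frac{1}{2\kappa}+o(1)\Big)\log^2n. \]
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:thm1}. Part \ref{1a} comes from a counting obstruction described in Section \ref{sec:nec}: a colour class is of no use near $N$ if far fewer than $N$ of its subsets have sums close to $N$. Part \ref{1b} rests on Proposition \ref{prop:main} in Section \ref{sec:suff}, which says that for a suitable random set this is essentially the only obstruction, simultaneously for all possible colour classes.

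For more colours it is convenient to give the optimal constant a name.

\begin{definition}
For $r\ge2$ let $c_r$ be the infimum of $\limsup_{n\to\infty}A(n)/\log^2n$ over all $r$-Ramsey complete sets $A$.
\end{definition}

Thus $c_2=1/(2\kappa)=0.513\ldots$, while \cite{CFP} shows that $c_r/r$ lies between two positive constants. This ratio turns out to converge to $3/\pi^2$.

\begin{theorem}\label{thm2}
For $r\ge2$ we have
\[ \frac{3r}{\pi^2}-O(\log r)\le c_r\le\frac{3r}{\pi^2}, \]
with an absolute implied constant. The lower bound holds even for $\liminf_{n\to\infty}A(n)/\log^2n$, for every $r$-Ramsey complete set $A$.
\end{theorem}

Theorem \ref{thm2} is proved in Section \ref{sec:thm2}.

Burr and Erd\H{o}s also asked which polynomial sequences are Ramsey complete. Call a non-constant polynomial $P$ \emph{admissible} if $P(\mathbb{Z})\subseteq\mathbb{Z}$, its leading coefficient is positive, and no prime divides all of its values. By a theorem of Graham \cite{G64}, these are exactly the non-constant integer-valued polynomials that are \emph{complete}, in the sense that all large integers are sums of distinct terms of $(P(m))_{m\ge1}$. It is shown in \cite[Theorem 1.2]{CFP} that the values of a complete polynomial of degree $k$ contain an $r$-Ramsey complete sequence with $A(n)\le C(k)\,r\log^2n$. For the bounds above, the restriction to polynomial values asymptotically costs nothing, whatever the degree.

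\begin{theorem}\label{thm3}
Let $P$ be admissible. The positive terms of $(P(m))_{m\ge1}$ contain a $2$-Ramsey complete set with $A(n)\sim(2\kappa)^{-1}\log^2n$ and, for every $r\ge2$, an $r$-Ramsey complete set with $A(n)\sim(3r/\pi^2)\log^2n$.
\end{theorem}

We do not determine $c_r$ for any individual $r\ge3$, and our sets are not explicit. Our estimates are asymptotic in $n$ for fixed $r$ and $P$, whereas the upper bounds in \cite{CFP} hold for all $n$.

Several ingredients come from earlier work. Obtaining lower bounds by colouring according to size and counting sums goes back to \cite{BE85} and is also the approach of \cite{CFP}. From \cite{CFP} we take the idea of sampling random integers without small prime factors, following the growth of their subset sums step by step, and taking a union bound over all colour classes. There an interval is then produced by adding several dense sets of subset sums, which loses a constant factor. We instead spend almost the whole colour class on a single set of sums, and turn that set into an interval with a small proportion of the elements. Removing the last holes by random translates is an idea of Erd\H{o}s and R\'enyi \cite{ER65}, and the final lengthening of the interval is \cite[Lemma 1]{G64}. We also use a standard form of Weyl's exponential sum estimate, which is stated where it is needed.

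\section{Necessary conditions}
\label{sec:nec}

Throughout the paper we write
\[ f(y):=\log(1+e^{-y}),\qquad H(p):=-p\log p-(1-p)\log(1-p). \]
The function $f$ is positive, decreasing, and convex, with $f(-y)=y+f(y)$ and $f(y)\le e^{-y}$. Maximizing over $p$ shows that
\begin{equation}\label{eq:young}
H(p)\le py+f(y)\quad\text{for }p\in[0,1],\ y\in\mathbb{R},
\end{equation}
with equality when $p=1/(1+e^y)$.

In the definition of Ramsey completeness, the meaning of ``sufficiently large'' may depend on the colouring. We first extract a statement that does not.

\begin{lemma}\label{lm:uniform}
If $A$ is $r$-Ramsey complete, then there is $K\in\mathbb{N}$ such that, for every $r$-colouring of $A$, any $K$ consecutive non-negative integers include a monochromatic sum.
\end{lemma}

\begin{proof}
The colourings for which all integers $N\ge m$ are monochromatic sums form a closed subset $\mathcal{F}_m$ of the compact space $\{1,\ldots,r\}^A$, and these subsets cover the space. By Baire's theorem, some $\mathcal{F}_m$ contains all colourings that take certain prescribed values on a finite set $A_0\subset A$. Given any colouring and any $N\ge m$, recolour $A_0$ in the prescribed way, write $N$ as a monochromatic sum, and discard the summands from $A_0$. What remains is a monochromatic sum for the original colouring. Hence $K=m+1+\sum_{a\in A_0}a$ works.
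\end{proof}

\begin{lemma}\label{lm:count}
Let $B\subset\mathbb{N}$ be finite, let $N,s>0$, and let $\lambda\in\mathbb{R}$. Then
\[ |\Sigma(B)\cap[N-s,N]|\le\exp\Big(|\lambda|s+\lambda N+\sum_{b\in B}f(\lambda b)\Big). \]
\end{lemma}

\begin{proof}
Each subset with sum in $[N-s,N]$ contributes at least $e^{-\lambda N-|\lambda|s}$ to the expansion of $\prod_{b\in B}(1+e^{-\lambda b})$.
\end{proof}

Whenever a target $N$ is under discussion, we put $L:=\log N$ and measure sizes in units of $N/L$. With $u_b:=bL/N$, $s=N/L$, and $\lambda=tL/N$, Lemma \ref{lm:count} becomes
\begin{equation}\label{eq:count}
|\Sigma(B)\cap[N-N/L,N]|\le e^{|t|}\exp\Big(tL+\sum_{b\in B}f(tu_b)\Big)\quad\text{for all }t\in\mathbb{R}.
\end{equation}

When there are many colours, we will need to know how much a single element of size $uN/L$ is worth. Since
\begin{equation}\label{eq:deriv}
\frac{d}{dp}\,\frac{H(p)}{p}=\frac{\log(1-p)}{p^2}\le-\frac1p,
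\end{equation}
the map $p\mapsto H(p)/p$ is a decreasing bijection from $(0,1)$ onto $(0,\infty)$. Denote its inverse by $p(u)$ and set
\[ \psi(u):=H(p(u))=u\,p(u). \]

\begin{lemma}\label{lm:psi}
\begin{enumerate}[(i)]
\item\label{psi1} The function $\psi$ increases on $(0,\log4]$, decreases on $[\log4,\infty)$, satisfies $ue^{-u}\le\psi(u)\le\log2$, and
\[ \int_0^\infty\psi(u)\,\frac{du}{u}=\frac{\pi^2}{6}. \]
\item\label{psi2} There is a continuous function $t(u)<1$, having the sign of $u-\log4$, such that $f(t(u)u)=(1-t(u))\psi(u)$.
\item\label{psi3} If $\Lambda\ge1$ and $q=p(u)/\Lambda$, then $H(q)\ge q(u+\log\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The monotonicity and the upper bound follow from $p(\log4)=1/2$, and the lower bound from $H(p)/p\ge-\log p$. By \eqref{eq:deriv}, the integral equals
\[ \int_0^\infty p(u)\,du=-\int_0^1\frac{\log(1-p)}{p}\,dp=\frac{\pi^2}{6}. \]
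For \ref{psi2}, define $t=t(u)$ by $p(u)=1/(1+e^{tu})$. Equality in \eqref{eq:young} reads $\psi(u)=t\psi(u)+f(tu)$, which also forces $t<1$. Part \ref{psi3} follows by integrating \eqref{eq:deriv} from $q$ to $p(u)$.
\end{proof}

\section{Sufficient conditions}
\label{sec:suff}

Our aim is a converse to \eqref{eq:count} for subsets of a random set. We begin with the properties of a single random element. As usual, $\|\theta\|$ is the distance from $\theta$ to the nearest integer and $e(\theta):=e^{2\pi i\theta}$.

\begin{lemma}\label{lm:random}
Let $P$ be admissible of degree $k$ and let $\varepsilon,\rho\in(0,1)$. For all large $y$ there is a random variable $a=a_y$, with values in $P(\mathbb{N})\cap[y,(1+\varepsilon)y]$ and with atoms of mass $O(y^{-1/k})$, such that the following hold.
\begin{enumerate}[(a)]
\item\label{ra} For every $c>0$ there is $c'>0$ such that, for all large $y$, all $h\in\mathbb{Z}$, and all $T\subset\mathbb{Z}$ with $|T|\le y^{1-c}$,
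\[ \mathbb{P}\big(|T\cap(T+h+a)|>y^{-c'}|T|\big)\le y^{-c'}. \]
\item\label{rb} For every $\xi>0$ there is $\eta\in(0,1/2)$ such that, for all large $y$,
\[ \mathbb{P}(\|\theta a\|<\eta)\le2\rho\quad\text{whenever }\|\theta\|\ge\xi/y. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w:=\lceil k/\rho\rceil$ and $W:=(w!)^2$. Since $k!P$ has integer coefficients, the residue of $P(m)$ modulo a prime $p$ is periodic, with the $p$-part of $p\cdot k!$ as a period. By admissibility and the Chinese remainder theorem, there is $m_0\in\mathbb{N}$ such that no value of
\[ Q(m):=P(Wm+m_0) \]
has a prime factor $p\le w$. The polynomial $Q$ has integer coefficients. Modulo a prime $p>w$ it does not vanish identically, so it has at most $k$ roots. Therefore, for every $q>1$,
\begin{equation}\label{eq:local}
\text{the integers $m$ with $q\mid Q(m)$ have density at most $\rho$.}
\end{equation}
For large $y$, the positive integers $m$ with $y\le Q(m)\le(1+\varepsilon)y$ form an interval of $M\asymp y^{1/k}$ integers, on which $Q(m+1)-Q(m)\asymp y/M$. Choose $m$ uniformly from this interval and let $a:=Q(m)$. Constants in this proof may depend on $P,\varepsilon,\rho$.

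We use Weyl's estimate in the form \cite[Lemma 4.4]{GT12}: if $g$ is a real polynomial of degree $k$ with leading coefficient $\alpha$, if $0<\tau<1/2$, and if $|\sum_{m=1}^Me(g(m))|\ge\tau M$, then $\|d\alpha\|\ll_k\tau^{-O_k(1)}M^{-k}$ for some positive integer $d\ll_k\tau^{-O_k(1)}$. Applied to a translate of $\theta Q$, it gives a constant $C_0$ such that, for $0<\tau<1/2$,
\begin{equation}\label{eq:weyl}
|\mathbb{E}\,e(\theta a)|\ge\tau\ \Longrightarrow\ \|q\theta\|\le\tau^{-C_0}/y\ \text{ for some integer }1\le q\le\tau^{-C_0}.
\end{equation}

The frequencies $\theta\in[0,1]$ in \eqref{eq:weyl} have measure at most $2\tau^{-2C_0}/y$. By Parseval's identity,
\[ \mathbb{E}\,|T\cap(T+h+a)|\le\int_0^1|\widehat{1_T}(\theta)|^2\,|\mathbb{E}\,e(\theta a)|\,d\theta\le\tau|T|+\frac{2\tau^{-2C_0}|T|^2}{y}. \]
For $\tau=y^{-c/(2C_0+1)}$ this is at most $3\tau|T|$, and \ref{ra} follows from Markov's inequality.

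For \ref{rb}, suppose that $\|\theta\|\ge\xi/y$ and $\mathbb{P}(\|\theta a\|<\eta)>2\rho$. Let $n:=\lceil2/\rho\rceil$. The Fej\'er kernel $\sum_{|j|<n}(1-|j|/n)e(jz)$ is non-negative, and it is at least $n/2$ for $\|z\|<\eta$ if $\eta$ is small. Its expectation at $z=\theta a$ is then at least $2$, so $|\mathbb{E}\,e(j\theta a)|\ge1/n$ for some $1\le j<n$. By \eqref{eq:weyl},
\[ \theta=\frac vq+\beta,\qquad\gcd(v,q)=1,\quad 1\le q\le C_1,\quad|\beta|\le\frac{C_1}{y}, \]
where $C_1$ does not depend on $\eta$. Let $\xi':=\min\{\xi,1/(4C_1)\}$ and require $\eta\le1/(2C_1)$.

If $|\beta|<\xi'/y$, then $q>1$ and $|\beta a|\le1/(2C_1)$. Hence $\|\theta a\|<\eta$ forces $q\mid a$, which has probability at most $\rho+o(1)$ by \eqref{eq:local}. If $|\beta|\ge\xi'/y$, note that $\|\theta a\|<\eta$ puts $\beta a\in[-2C_1,2C_1]$ within $\eta$ of a multiple of $1/q$. This confines $a$ to $O(C_1^2)$ intervals of length at most $2\eta y/\xi'$, an event of probability $O(C_1^2\eta/\xi')+o(1)$. For small $\eta$ and large $y$, both cases give a contradiction.
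\end{proof}

Given $D>0$ and $R>1$, consider the model sequence $x_i:=\exp\sqrt{2i/D}$, which has $\frac D2\log^2n+O(1)$ terms up to $n$. For a target $N$ put
\[ u_i:=x_iL/N,\qquad I_N:=\{i\,:\,1/R\le u_i\le R\}. \]
For fixed $0<u<v$ there are $(D\log(v/u)+o(1))L$ indices with $u_i\in[u,v]$, so
\begin{equation}\label{eq:equi}
\lim_{N\to\infty}\frac1L\sum_{i\in I_N}g(u_i)=D\int_{1/R}^Rg(u)\,\frac{du}{u}
\end{equation}
for every Riemann integrable $g$. Guided by \eqref{eq:count}, for $I\subseteq I_N$ we define
\[ \Phi_N(I):=\inf_{t\in\mathbb{R}}\Big(t+\frac1L\sum_{i\in I}f(tu_i)\Big). \]

\begin{proposition}\label{prop:main}
Let $P$ be admissible and let $D>0$, $R>1$, $\delta\in(0,1)$. There are distinct integers $a_i\in P(\mathbb{N})\cap[x_i,2x_i]$, defined for all large $i$, with the following property. For every sufficiently large integer $N$ and every $I\subseteq I_N$,
\[ \Phi_N(I)\ge1+\delta\quad\Longrightarrow\quad N\in\Sigma(\{a_i:i\in I\}). \]
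\end{proposition}

\begin{proof}
Fix $C\ge1$ such that $|I_N|\le CL$ for large $N$. In Step 1 we will choose a small $\varepsilon>0$ and a large integer $g$, depending only on $C,R,\delta$. Take $\rho>0$ with
\begin{equation}\label{eq:rho}
(8\rho)^{\varepsilon/2}\le e^{-2C-1},
\end{equation}
and let the $a_i$ be independent, with $a_i$ given by Lemma \ref{lm:random} for $y=x_i$. Each $a_i$ can coincide with only $O(\log x_i)$ others, in each case with probability $O(x_i^{-1/k})$. By the Borel--Cantelli lemma, the $a_i$ are almost surely distinct from some point on.

We will show that, for a large $N$ and a fixed $I\subseteq I_N$ with $\Phi_N(I)\ge1+\delta$, the probability that $N$ is not a subsum of $(a_i)_{i\in I}$ is $O(N^{-2C})$, uniformly in $I$. There are at most $N^{C\log2}$ sets $I$, and $(2-\log2)C>1$, so another application of the Borel--Cantelli lemma will finish the proof.

Write $X:=N/L$, so that $X/R\le a_i\le2RX$ for $i\in I$. For $U\subseteq I$, let $a_U:=\sum_{i\in U}a_i$ and $\Sigma_U:=\{a_V:V\subseteq U\}$.

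\smallskip
\emph{Step 1: dividing the indices.} This step involves no randomness. Taking $t=-t_0$ with $t_0:=R\log(2C)$ in the definition of $\Phi_N(I)$ gives
\[ 1\le-t_0+\frac1L\sum_{i\in I}\big(t_0u_i+e^{-t_0/R}\big)\le t_0\Big(\frac1N\sum_{i\in I}x_i-1\Big)+\frac12. \]
Hence, with $\omega:=1/(2t_0)$,
\begin{equation}\label{eq:volume}
(1+\omega)N\le\sum_{i\in I}x_i\le CRN.
\end{equation}
In particular, the expression defining $\Phi_N(I)$ tends to $+\infty$ as $t\to\pm\infty$. At a minimum point $t$ put $p_i:=1/(1+e^{tu_i})$. Vanishing of the derivative and equality in \eqref{eq:young} yield
\begin{equation}\label{eq:weights}
\sum_{i\in I}p_ix_i=N,\qquad\sum_{i\in I}H(p_i)=L\,\Phi_N(I)\ge(1+\delta)L.
\end{equation}
Note that this implies $|I|\ge L$.

Let $\gamma:=\delta/4$ and assume $\varepsilon<\gamma/2$. Split $I$ into $O_{R,\varepsilon}(1)$ classes, within each of which the $x_i$ vary by a factor of at most $1+\varepsilon$. Suppose that the $j$th class has $n_j$ indices and that $\bar p_j$ is the average of $p_i$ over it. Inside this class form $\lfloor(1-\gamma)n_j/g\rfloor$ disjoint \emph{groups} of $g$ indices, and give each of them the \emph{quota} $k_j:=\lfloor\bar p_jg\rfloor$. Let $S$ be the set of all sums obtained by taking from every group exactly its quota of the numbers $a_i$.

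At least a proportion $\gamma$ of every class is left ungrouped, hence at least $\gamma L$ indices in total. With $\ell:=2\lceil\sqrt L\rceil$, partition them into sets $F,G_1,G_2,Z$, where
\[ |F|=\lceil\varepsilon L\rceil,\qquad|G_1|=\lceil2R^2\rceil\ell,\qquad|G_2|=\ell. \]
For large $N$ we have $a_{F\cup G_1\cup G_2}=O(\varepsilon N)$. By \eqref{eq:volume} and \eqref{eq:weights}, every element of $S$ equals $(1-\gamma+O(\varepsilon+1/g))N$, and $a_Z\ge(\gamma+\gamma\omega-O(\varepsilon))N$. These implied constants depend only on $C$ and $R$. So, if $\varepsilon$ and $1/g$ are small enough, then for every outcome
\begin{equation}\label{eq:position}
S+\Sigma_{F\cup G_1\cup G_2}\subseteq[N-a_Z,N].
\end{equation}

Finally, $g^{-1}\log\binom{g}{\lfloor pg\rfloor}\to H(p)$ as $g\to\infty$, uniformly in $p\in[0,1]$. Concavity of $H$ and \eqref{eq:weights} give $(1-\gamma)\sum_jn_jH(\bar p_j)\ge(1+\delta/2)L$. Thus, if $g$ is large enough, then for large $N$
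\begin{equation}\label{eq:entropy}
\prod_{\text{groups}}\frac12\binom{g}{k_j}\ge N^{1+\delta/4}.
\end{equation}

\smallskip
\emph{Step 2: Fourier decay.} Let $\Delta:=1/(20RX)$. We claim that there is a constant $c\in(0,1)$ such that, with probability at least $1-N^{-2C}$,
\begin{equation}\label{eq:decay}
\prod_{i\in F}|\cos(\pi\theta a_i)|\le N^{-2c}\quad\text{whenever }\|\theta\|\ge\Delta.
\end{equation}
Take $\eta$ from Lemma \ref{lm:random}\ref{rb} with $\xi=1/(40R^2)$. If $\|\theta'\|\ge\Delta/2$, then $\|\theta'\|\ge\xi/x_i$ for all $i\in F$. Hence the probability that $\|\theta'a_i\|<\eta$ for at least half of the indices $i\in F$ is at most
\[ 2^{|F|}(2\rho)^{|F|/2}\stackrel{\eqref{eq:rho}}{\le}N^{-2C-1}. \]
With probability at least $1-N^{-2C}$ this happens for no such $\theta'\in\frac1N\mathbb{Z}$. Any $\theta$ with $\|\theta\|\ge\Delta$ is within $1/N$ of one of these $\theta'$, and $a_i/N\le2R/L<\eta/2$. The product in \eqref{eq:decay} is then at most $\cos(\pi\eta/2)^{\varepsilon L/2}$, proving the claim.

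Having fixed $c$, we note that $x_i=N^{1-o(1)}$ for $i\in I$. Lemma \ref{lm:random}\ref{ra} therefore provides $c'>0$ such that, for $i\in I$, $h\in\mathbb{Z}$, and $|T|\le N^{1-c}$,
\begin{equation}\label{eq:overlap}
\mathbb{P}\big(|T\cap(T+h+a_i)|>N^{-c'}|T|\big)\le N^{-c'}.
\end{equation}

\smallskip
\emph{Step 3: the set $S$ is large.} Reveal the groups one at a time. If $T$ is the set of sums formed so far, starting from $\{0\}$, then a group with quota $k_j$ replaces $T$ by $T':=\bigcup_U(T+a_U)$, where $U$ ranges over its $k_j$-element subsets. Clearly $|T'|\ge|T|$. Call the group \emph{bad} if
\[ |T|\le N^{1-c}\quad\text{and}\quad|T'|<\frac12\binom{g}{k_j}|T|. \]
Suppose that $|T|\le N^{1-c}$. For distinct $U,V$, pick $i\in U\setminus V$, condition on the other members of the group, and apply \eqref{eq:overlap} to $(T+a_U)\cap(T+a_V)$. Outside an event of conditional probability at most $4^gN^{-c'}$, all these intersections have size at most $N^{-c'}|T|$. In that case
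\[ |T'|\ge\Big(\binom{g}{k_j}-4^gN^{-c'}\Big)|T|, \]
and the group is not bad. So the probability of having at least $\sqrt L$ bad groups is at most
\[ 2^{CL}\big(4^gN^{-c'}\big)^{\sqrt L}\le N^{-2C}. \]
If there are fewer bad groups, then
\begin{equation}\label{eq:large}
|S|>N^{1-c},
\end{equation}
since otherwise every intermediate set has size at most $N^{1-c}$, and \eqref{eq:entropy} gives $|S|\ge2^{-g\sqrt L}N^{1+\delta/4}>N$.

\smallskip
\emph{Step 4: an interval with few holes.} Assume \eqref{eq:decay} and \eqref{eq:large}, and define
\[ \nu(n):=2^{-|F|}\,\big|\{(s,U)\,:\,s\in S,\ U\subseteq F,\ s+a_U=n\}\big|. \]
This function has sum $|S|$ and is supported on $S+\Sigma_F\subseteq[0,N]$. Its Fourier transform $\widehat\nu(\theta)=\sum_n\nu(n)e(-n\theta)$ has modulus $|\widehat{1_S}(\theta)|\prod_{i\in F}|\cos(\pi\theta a_i)|$. For real $z$ put
\[ \nu_0(z):=\int_{-\Delta}^{\Delta}\widehat\nu(\theta)e(z\theta)\,d\theta,\qquad\mu:=\max_{z\in\mathbb{R}}|\nu_0(z)|. \]
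With norms taken in $\ell^2(\mathbb{Z})$, Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:l2}
\|\nu-\nu_0\|_2^2\le N^{-4c}|S|,\qquad\|\nu\|_2^2\ge\frac{|S|^2}{N+1}\ge\frac12N^{-c}|S|.
\end{equation}
As $\nu_0$ is orthogonal to $\nu-\nu_0$, it follows that
\[ \mu|S|\ge|\langle\nu,\nu_0\rangle|=\|\nu\|_2^2-\|\nu-\nu_0\|_2^2\ge\frac14N^{-c}|S|. \]
Bernstein's inequality for band-limited functions gives $|\nu_0'|\le2\pi\Delta\mu$. Hence $|\nu_0|\ge\mu/2\ge N^{-c}/8$ on an interval of length $1/(2\pi\Delta)>3RX$, and in particular on a set $J_0$ of at least $2RX$ consecutive integers. Each $n\in J_0$ with $\nu(n)=0$ contributes at least $N^{-2c}/64$ to the first expression in \eqref{eq:l2}. Consequently,
\[ |J_0\setminus(S+\Sigma_F)|\le128N^{1-2c}. \]

\smallskip
\emph{Step 5: removing the holes.} Order $G_1$ arbitrarily, and let $J$ be the union of the translates of $J_0$ by the $|G_1|+1$ partial sums of $(a_i)_{i\in G_1}$. Since $X/R\le a_i\le2RX$, this is an interval of at least $2RX(\ell+1)$ integers. Its set of holes $E:=J\setminus(S+\Sigma_{F\cup G_1})$ has size $O(\sqrt L\,N^{1-2c})$, which is at most $N^{1-c}$ for large $N$.

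Now reveal the $a_i$ with $i\in G_2$ one at a time, each time replacing
\[ (J,E)\quad\text{by}\quad\big(J\cap(J+a_i),\,E\cap(E+a_i)\big). \]
If $n$ belongs to the new set $J\setminus E$, then $n$ or $n-a_i$ belongs to the old one. So all elements of $J\setminus E$ remain subsums of the numbers revealed so far. By \eqref{eq:overlap}, outside an event of probability at most $2^\ell N^{-c'\ell/2}\le N^{-2C}$, at least half of these $\ell$ steps multiply $|E|$ by $N^{-c'}$ or less, and then $E$ ends up empty. Each step shortens $J$ by at most $2RX$. Thus $S+\Sigma_{F\cup G_1\cup G_2}$ contains all integers of an interval $[m,m']$ with $m,m'\in\mathbb{Z}$ and $m'-m+1\ge2RX$.

None of the remaining numbers $a_i$, $i\in Z$, exceeds $2RX$. Adjoining them one by one therefore extends this interval of subsums, without gaps, to $[m,m'+a_Z]$. By \eqref{eq:position}, the extended interval contains $N$.
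\end{proof}

The upper bounds are now reduced to a deterministic question about the model sequence. Let us say that $D$ is \emph{$r$-sufficient} if there are $R>1$ and $\delta\in(0,1)$ such that, for all large $N$, every partition of $I_N$ into $r$ classes has a class $I$ with $\Phi_N(I)\ge1+\delta$.

\begin{corollary}\label{cor:glue}
Let $P$ be admissible, let $c>0$, and suppose that every $D>2c$ is $r$-sufficient. Then there are a set $A\subseteq P(\mathbb{N})\cap\mathbb{N}$ with $A(n)\sim c\log^2n$ and a number $N_0$ such that, in every $r$-colouring of $A$, every integer $N\ge N_0$ is a monochromatic sum.
\end{corollary}

\begin{proof}
Proposition \ref{prop:main} with $D=2(c+1/j)$ gives a set $B_j$ with $B_j(n)\sim(c+1/j)\log^2n$, such that every integer $N\ge n_j$ is a monochromatic sum in every $r$-colouring of $B_j\cap[N/\log^2N,N]$. Put $m_j:=n_j/\log^2n_j$. By increasing the thresholds we may assume that $n_1\ge100$, that $m_{j+1}\ge n_j^2$, and that
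\[ |B_j(y)-c\log^2y|\le\frac2j\log^2y\quad\text{for }y\ge m_j. \]
The set $A:=\bigcup_jB_j\cap[m_j,n_{j+1}]$ has the required colouring property with $N_0=n_1$. The disjoint pieces $B_j\cap(n_j,n_{j+1}]$ contribute $(c+o(1))\log^2n$ to $A(n)$, because the main terms telescope and $\log n_j$ grows at least geometrically. Each overlap $B_j\cap[m_j,n_j]$ has $o(\log^2n_j)$ elements as $j\to\infty$, so together the overlaps contribute $o(\log^2n)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\label{sec:thm1}

The function $y\mapsto y+\int_y^\infty f(v)\,dv/v$ has derivative $1-f(y)/y$, which changes sign from negative to positive when $e^y=1+e^{-y}$, that is, at $y=\log\varphi$. Thus
\begin{equation}\label{eq:min}
\kappa=\min_{y>0}\Big(y+\int_y^\infty f(v)\,\frac{dv}{v}\Big).
\end{equation}

\begin{lemma}\label{lm:two}
Every $D>1/\kappa$ is $2$-sufficient.
\end{lemma}

\begin{proof}
Choose $s$ with $1/D<s<\kappa$ and $\delta\in(0,1)$ with $1+2\delta<\kappa/s$. For $t>0$, applying \eqref{eq:min} with $y=ts$ gives
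\[ t+D\int_s^\infty f(tu)\,\frac{du}{u}\ge\frac\kappa s>1+2\delta, \]
while for $t=0$ the integral diverges. By monotone convergence and compactness, for all large $R$,
\begin{equation}\label{eq:truncated}
t+D\int_s^Rf(tu)\,\frac{du}{u}>1+2\delta\quad\text{for all }t\in[0,2].
\end{equation}

Let $R$ be large in terms of $D,s,\delta$, and let $N$ be large in terms of $R$. Suppose that a partition $I_N=I'\cup I''$ and real numbers $t'\le t''$ satisfy
\begin{equation}\label{eq:bothfail}
t'+\frac1L\sum_{i\in I'}f(t'u_i)<1+\delta,\qquad t''+\frac1L\sum_{i\in I''}f(t''u_i)<1+\delta.
\end{equation}
Then $t',t''<2$. Each of the $(D\log R+o(1))L$ indices with $u_i\le1$ contributes at least $f(2)$ to one of the two sums, so
\[ (D\log R+o(1))f(2)\le4-2t'. \]
Hence $t'$ is negative, and $|t'|$ is as large as we please if $R$ is large. Since $f(y)\ge-y$, the first inequality in \eqref{eq:bothfail} gives $\sum_{i\in I'}u_i\le(1+2/|t'|)L$. On the other hand, by \eqref{eq:equi}, the numbers $u_i\le s$ with $i\in I_N$ add up to $(Ds-D/R+o(1))L$. As $Ds>1$, the latter sum is the larger one when $R$ is large. Cancelling common terms, we get
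\begin{equation}\label{eq:exchange}
\sum_{i\in I',\ u_i>s}u_i\le\sum_{i\in I'',\ u_i\le s}u_i.
\end{equation}

For $t\ge0$ the ratio $f(tu)/u$ decreases in $u$. Multiplying \eqref{eq:exchange} by $f(ts)/s$ therefore yields
\[ \Psi(t):=t+\frac1L\sum_{i\in I''}f(tu_i)\ge t+\frac1L\sum_{i\in I_N,\ u_i>s}f(tu_i). \]
By \eqref{eq:equi} and equicontinuity, the right hand side converges to the left hand side of \eqref{eq:truncated} uniformly on $[0,2]$. So $\Psi>1+\delta$ on $[0,2]$. Inequality \eqref{eq:exchange} also gives $\sum_{i\in I''}u_i\ge(D(R-s)+o(1))L>2L$, which means that $\Psi'(0)<0$. As $\Psi$ is convex, it exceeds $1+\delta$ on $(-\infty,0)$ as well. This contradicts the second inequality in \eqref{eq:bothfail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For part \ref{1b}, combine Lemma \ref{lm:two} with Corollary \ref{cor:glue} for $P(m)=m$ and $c=1/(2\kappa)$, and adjoin all positive integers below $N_0$.

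For part \ref{1a}, let $\alpha:=\log\varphi$ and take $K$ from Lemma \ref{lm:uniform}. We may assume that $n$ is large and $A(n)\le\log^3n$. Put $m:=n/(A(n)+2)$. For a real number $s\in[K,m]$, colour the elements of $A$ up to $s$ red and the others blue. Let $V(s)$ be the sum of the red elements and let $N:=V(s)+2s$, so that $N\le n$.

The interval $[N-s,N]$ contains at least $\lfloor s/K\rfloor$ monochromatic sums. They exceed $V(s)$, so they all belong to $\Sigma(A\cap(s,n])$. Lemma \ref{lm:count} with $\lambda=\alpha/s$ gives
\[ \log s-O_A(1)\le\sum_{a\in A,\ a\le s}\frac{\alpha a}{s}+\sum_{a\in A,\ s<a\le n}f\Big(\frac{\alpha a}{s}\Big). \]
Integrate this over $[K,m]$ with respect to $ds/s$. Each $a\in A\cap[1,n]$ contributes at most
\[ \int_a^\infty\frac{\alpha a}{s}\,\frac{ds}{s}+\int_0^af\Big(\frac{\alpha a}{s}\Big)\frac{ds}{s}=\alpha+\int_\alpha^\infty f(y)\,\frac{dy}{y}=\kappa. \]
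Hence $\kappa A(n)\ge\frac12\log^2m-O_A(\log n)$, and $\log m=\log n-O(\log\log n)$.
\end{proof}

To evaluate the constant, expand the logarithm in \eqref{eq:kappa}:
\[ \kappa=\log\varphi+\sum_{j=1}^\infty\frac{(-1)^{j+1}}{j}\int_{j\log\varphi}^\infty e^{-y}\,\frac{dy}{y}. \]
The series is alternating with decreasing terms, and ten terms suffice to obtain $\kappa=0.974\ldots$ and $c_2=0.513\ldots$.

\section{Proof of Theorem \ref{thm2}}
\label{sec:thm2}

\begin{lemma}\label{lm:many}
Every $D>6r/\pi^2$ is $r$-sufficient.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:psi}\ref{psi1} there are $R>1$ and $\Lambda_0\in(1,2)$ with $D\int_{1/R}^R\psi(u)\,du/u>r\Lambda_0$. By \eqref{eq:equi}, for large $N$ every partition of $I_N$ into $r$ classes has a class $I$ with
\[ \Lambda:=\frac1L\sum_{i\in I}\psi(u_i)\ge\Lambda_0. \]
The numbers $q_i:=p(u_i)/\Lambda$ satisfy $\sum_{i\in I}q_iu_i=L$, and hence $\sum_{i\in I}q_i\ge L/R$. For every real $t$, inequality \eqref{eq:young} and Lemma \ref{lm:psi}\ref{psi3} give
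\[ tL+\sum_{i\in I}f(tu_i)\ge\sum_{i\in I}H(q_i)\ge\sum_{i\in I}q_i(u_i+\log\Lambda)\ge\Big(1+\frac{\log\Lambda_0}{R}\Big)L. \]
So we can take $\delta=(\log\Lambda_0)/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The upper bound follows from Lemma \ref{lm:many} and Corollary \ref{cor:glue}.

For the lower bound, let $A$ be $r$-Ramsey complete. We may assume that $r-5-10\log r>0$. Define the weight
\[ w(u):=\begin{cases}
u&\text{for }0<u<1/r,\\
\psi(u)&\text{for }1/r\le u\le4\log r,\\
2f(u/2)&\text{for }u>4\log r.
\end{cases} \]
Lemma \ref{lm:psi}\ref{psi1} and $f(y)\le e^{-y}$ give
\begin{equation}\label{eq:w}
w\le1,\qquad\int_0^\infty w(u)\,\frac{du}{u}\le\frac{\pi^2}{6}+\frac2r.
\end{equation}
Let $N$ be a large real number, write $u_a:=aL/N$, and put $\beta:=1-1/r$. Divide $A\cap[1,N]$ into four ranges, according to whether $u_a$ lies in
\[ (0,1/r),\qquad[1/r,\log4],\qquad(\log4,4\log r],\qquad\text{or}\qquad(4\log r,\infty). \]
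Call a subset $B$ of one of the outer ranges \emph{light} if $\sum_{b\in B}w(u_b)\le\beta L$. Call a subset $B$ of one of the middle ranges \emph{light} if $|B|\max_{b\in B}w(u_b)\le\beta L$.

A light set has only $o(N/L)$ subset sums in $[N-N/L,N]$, uniformly in $B$. Indeed, in the first range its total sum is at most $\beta N$, so it has none. In the other ranges we have
\[ \sum_{b\in B}f(tu_b)\le(1-t)\beta L \]
for a suitable $t$. In the last range take $t=1/2$. In a middle range take $t=t(u)$ from Lemma \ref{lm:psi}\ref{psi2}, where $u$ is the value of $u_b$ closest to $\log4$; then $tu_b\ge tu$, and so $f(tu_b)\le(1-t)\psi(u)$, for all $b\in B$. These values of $t$ lie in a compact subset of $(-\infty,1)$ depending only on $r$. By \eqref{eq:count}, the number of sums in question is at most $e^{|t|}N^{1-(1-t)/r}=o(N/L)$. In view of Lemma \ref{lm:uniform}, for large $N$ the set $A\cap[1,N]$ cannot be partitioned into $r$ or fewer light sets.

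Now partition each range greedily. An outer range splits into light sets, all but at most one of which have total weight at least $\beta L-1$. In a middle range, list the elements by decreasing weight and cut the list into consecutive blocks $B_1,\ldots,B_m$. If $\psi_j$ is the weight of the first element of $B_j$, we let $B_j$ have $\lfloor\beta L/\psi_j\rfloor$ elements, except that the last block may have fewer. These blocks are light, and for $j<m$ the total weight of $B_j$ is at least
\[ \psi_{j+1}\Big(\frac{\beta L}{\psi_j}-1\Big)\ge\beta L-1-L\log\frac{\psi_j}{\psi_{j+1}}, \]
where we used $z\ge1+\log z$. Since $r^{-5}\le\psi_j\le1$, the logarithms add up to at most $5\log r$ in each middle range.

Altogether we must have formed at least $r+1$ sets, of which at most four are exceptional. Hence, for large $N$,
\[ \sum_{a\in A,\ a\le N}w(u_a)\ge(r-3)(\beta L-1)-10L\log r\ge(r-5-10\log r)L. \]
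In terms of $x=N/\log N$, this shows that for some $x_0$ and all $x_0\le x\le n/\log n$,
\[ \sum_{a\in A,\ a\le n}w(a/x)\ge(r-5-10\log r)\log x. \]
Integrating with respect to $dx/x$ and using \eqref{eq:w}, we conclude that
\[ \liminf_{n\to\infty}\frac{A(n)}{\log^2n}\ge\frac{r-5-10\log r}{\pi^2/3+4/r}=\frac{3r}{\pi^2}-O(\log r).\qedhere \]
\end{proof}

The upper bound in Theorem \ref{thm2} is not always attained: for $r=2$ it equals $6/\pi^2=0.607\ldots$, while $c_2=0.513\ldots$.

\section{Proof of Theorem \ref{thm3}}
\label{sec:thm3}

\begin{proof}[Proof of Theorem \ref{thm3}]
Being $r$-sufficient is a property of the model sequence and does not involve $P$. We may therefore apply Corollary \ref{cor:glue} to the given polynomial, with $c=1/(2\kappa)$ for two colours by Lemma \ref{lm:two}, and with $c=3r/\pi^2$ for $r$ colours by Lemma \ref{lm:many}.
\end{proof}

By Theorem \ref{thm1}\ref{1a}, the two-colour constant is best possible for every admissible $P$. For example, for each $k$ the sparsest $2$-Ramsey complete sets of $k$th powers have $(0.513\ldots+o(1))\log^2n$ elements up to $n$.

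\begin{thebibliography}{9}

\bibitem{EP}
T.~F. Bloom, \emph{Erd\H{o}s problems}, \url{https://www.erdosproblems.com}.

\bibitem{BE85}
S.~A. Burr and P.~Erd\H{o}s, \emph{A Ramsey-type property in additive number theory}, Glasgow Math. J. \textbf{27} (1985), 5--10.

\bibitem{CFP}
D.~Conlon, J.~Fox, and H.~T. Pham, \emph{Subset sums, completeness and colorings}, arXiv:2104.14766, 2021.

\bibitem{Er95}
P.~Erd\H{o}s, \emph{Some of my favourite problems in number theory, combinatorics, and geometry}, Resenhas \textbf{2} (1995), 165--186.

\bibitem{ER65}
P.~Erd\H{o}s and A.~R\'enyi, \emph{Probabilistic methods in group theory}, J. Analyse Math. \textbf{14} (1965), 127--138.

\bibitem{G64}
R.~L. Graham, \emph{Complete sequences of polynomial values}, Duke Math. J. \textbf{31} (1964), 275--285.

\bibitem{GT12}
B.~Green and T.~Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. (2) \textbf{175} (2012), 465--540.

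\end{thebibliography}

\end{document}
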